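# Onsager-type bound on spin-superflow turbulence in two-dimensional spin-1 ferromagnetic Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a restriction on the energy cascade in the incompressible hydrodynamics of a driven two-dimensional spin-1 ferromagnetic condensate. No closure, small amplitude or constant flux is assumed. If the spin increments are uniformly $O(r^s)$ with $s>2/3$, the dissipation rate vanishes as a power of the damping, and without damping the energy grows sublinearly in time. A sustained, non-intermittent cascade therefore cannot have a spin spectrum steeper than $k^{-7/3}$. The superflow has regularity $2s-1$, which at the threshold corresponds to the Kolmogorov spectrum $k^{-5/3}$. The proof rests on two identities that remove the four-wave terms and the sweeping by the superflow. We do not prove that a cascade attains the threshold.

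## I. Introduction

A turbulent fluid dissipates energy at a rate that stays finite as the viscosity is reduced. Onsager recognized that this requires a velocity field with regularity exponent at most $1/3$ [1]. His statement is now a theorem [2,3], and it singles out the $-5/3$ law without any statistical hypothesis.

In a spinor Bose-Einstein condensate (BEC), the superflow is coupled to a spin field. Fujimoto and Tsubota studied this spin-superflow turbulence (SST) in the ferromagnetic spin-1 case [4]. Assuming scale invariance and constant fluxes, they obtained a $k^{-7/3}$ spin spectrum and a $k^{-5/3}$ superflow spectrum by dimensional analysis, and found both in two-dimensional simulations. They later recovered $-7/3$ from weak turbulence theory, neglecting advection by the superflow [5]. The same exponent was recently measured in a driven antiferromagnetic condensate [6].

The rigorous results closest to this problem address other questions. Ref. [7] rules out anomalous dissipation for sufficiently regular three-dimensional Landau-Lifshitz solutions at fixed damping. For the undamped equations considered below, posed on the plane, small solutions are global [8], and large ones persist while the spin gradient is in $L^4$ of space-time [9]. We know of no rigorous bound on the exponents of SST.

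In this paper, we prove an Onsager-type theorem for SST. Its threshold exponents, $2/3$ for the spin and $1/3$ for the superflow, correspond exactly to the two power laws of Ref. [4].

## II. Formulation

We consider a fully magnetized BEC of uniform density, which is the long-wavelength limit of the spin-1 Gross-Pitaevskii equations [10]. The system is a periodic square of side $2\pi$, and $\hbar/2M=1$, where $M$ is the atomic mass. We write $\langle\cdot\rangle$ for the spatial mean and $\|\cdot\|_p$ for the corresponding $L^p$ norm.

In the Cartesian basis, the spinor $\zeta\in\mathbb C^3$ satisfies $\zeta\cdot\zeta=0$ and $\bar\zeta\cdot\zeta=1$. The unit spin vector and the superfluid velocity are

$$f=i\zeta\times\bar\zeta,\qquad v=2A,\qquad A=\operatorname{Im}(\bar\zeta\cdot\nabla\zeta).$$

They obey the Mermin-Ho relation $\operatorname{curl}v=2f\cdot(\partial_1f\times\partial_2f)$. With a driving magnetic field $h(x,t)$ and a Gilbert-type damping $0\le\alpha\le1$ (cf. [11]), the equations of motion are

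$$\partial_tf=U-\alpha f\times U+h\times f,\qquad U=f\times\Delta f-v\cdot\nabla f,\qquad\nabla\cdot v=0.\tag{1}$$

The energy $E=\langle|\nabla f|^2/2+v^2/4\rangle$ satisfies

$$\dot E=-\langle h\cdot U\rangle-\epsilon,\qquad\epsilon=\alpha\|U\|_2^2.$$

The spectra $\mathcal E_{\rm s}(k)$ and $\mathcal E_{\rm v}(k)$ of Ref. [4] are proportional to the shell spectra of $f$ and $v$.

Let $P_\lambda$ ($\lambda=1,2,4,\dots$) be smooth projections onto $|k|\sim\lambda$, with $P_1$ containing the mean. We set $F_{>\lambda}=\sum_{\mu>\lambda}P_\mu F$ and $F_{\le\lambda}=F-F_{>\lambda}$. The notation $F\in B^\sigma_p$ means $\|P_\lambda F\|_p\lesssim\lambda^{-\sigma}$.

We use three standard facts [12]:

- For $0<\sigma<1$, the class $B_p^\sigma$ consists of the $L^p$ functions whose increments are $O(r^\sigma)$ in $L^p$.
- Bernstein's inequality states that $\|P_\lambda F\|_q\lesssim\lambda^{2/p-2/q}\|P_\lambda F\|_p$ for $q\ge p$.
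- Smooth homogeneous multipliers of degree zero are bounded on $L^p$ for $1<p<\infty$.

## III. Kolmogorov spectrum and regularity of the spin field

Let $2/3\le s<1$. Consider a smooth solution of Eq. (1) with $\|U(0)\|_2\le C_0$ which, throughout $0\le t\le T$, satisfies

$$\langle|f(x+r)-f(x)|^{18}\rangle^{1/18}\le C_0|r|^s\ \ \text{for all }r,\qquad|\langle v\rangle|+\|h\|_{C^2}\le C_0.\tag{2}$$

The first condition holds in particular if $f$ is uniformly Hölder continuous with exponent $s$.

**Theorem.** *The superflow satisfies*

$$\|P_\lambda v\|_9\lesssim\lambda^{1-2s}.\tag{3}$$

*With $k_*=\min\{(1+t)^{1/s},\alpha^{-1/(2+s)}\}$, we have for every $\delta>0$*

$$\|U\|_2+\|\nabla^2f\|_2\lesssim k_*^{\,2-s+\delta},\qquad E\lesssim k_*^{\,2-2s+\delta}.\tag{4}$$

*In particular,*

$$\epsilon\lesssim\alpha^{\frac{3s-2}{2+s}-\delta}\quad(\alpha>0),\qquad E\lesssim(1+t)^{\frac{2-2s}{s}+\delta}.\tag{5}$$

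*The constants depend only on $s$, $C_0$ and $\delta$, and not on $\alpha$ or $T$.*

For $s>2/3$, Eq. (5) gives $\epsilon\to0$ as $\alpha\to0$, uniformly in time. It also gives $E/t\to0$ at $\alpha=0$. A finite sustained energy flux is therefore incompatible with Eq. (2) for any $s>2/3$.

For a non-intermittent field, whose increments of all orders scale with the same exponent $s$, the spin spectrum is $k^{-1-2s}$. Such a cascade cannot be steeper than $k^{-7/3}$.

At $s=2/3$, Eq. (3) gives the Kolmogorov bound $\int_k^{2k}\mathcal E_{\rm v}\lesssim k^{-2/3}$. Equation (4) then limits the front of the cascade to $k\lesssim t^{3/2}$ and the dissipation wave number to $k\lesssim\alpha^{-3/8}$, up to arbitrarily small powers.

The algebraic part of the proof is given in Sec. IV and the estimates in Sec. V.

## IV. Analytical method

We estimate $\|U\|_2^2$ after adding correction terms to it. Such corrections are a standard tool for Schrödinger equations [13]. What is particular to SST is that the resonant four-wave terms can be removed as well.

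### A. Moving frame

We use $\zeta$ as a Coulomb frame [8,9,14]. With $\psi_j=f\cdot\partial_j\zeta$, we have

$$\partial_j\zeta=iA_j\zeta+\psi_jf,\qquad\partial_jf=-(\bar\psi_j\zeta+\psi_j\bar\zeta).$$

Equality of mixed derivatives gives

$$\operatorname{curl}\psi=i(A_1\psi_2-A_2\psi_1),\qquad\beta:=\operatorname{curl}A=2\operatorname{Im}(\bar\psi_1\psi_2).\tag{6}$$

Since $f\times\zeta=-i\zeta$, we find $U=-(\bar\phi\zeta+\phi\bar\zeta)$ with

$$\phi=i\nabla\cdot\psi-A\cdot\psi.\tag{7}$$

We set $X=\|\phi\|_2^2=\|U\|_2^2/2$ and $Y=\|\nabla\phi\|_2$.

Any variation that preserves the constraints has the form $\delta\zeta=i\theta\zeta+\chi f$. It produces

$$\delta\psi=(\nabla-iA)\chi+i\theta\psi,\qquad\delta A=\nabla\theta+g_\chi,\qquad g_\chi=2\operatorname{Im}(\bar\chi\psi).$$

Incompressibility requires $\Delta\theta=-\nabla\cdot g_\chi$. Hence $\nabla\theta+\delta A=Rg_\chi$, where $R=1-2\nabla\Delta^{-1}\nabla\cdot$. On substituting into Eq. (7), the terms $A\cdot\nabla\chi$ cancel, as in Refs. [8,9]. What remains is

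$$\delta\phi-i\theta\phi=i(\Delta+A^2)\chi-\psi\cdot Rg_\chi,\tag{8}$$

$$\delta X=2\operatorname{Re}\langle i\bar\phi(\Delta+A^2)\chi\rangle-2\langle\operatorname{Re}(\bar\phi\psi)\cdot Rg_\chi\rangle.\tag{9}$$

The time evolution (1) is the variation with

$$\chi=\phi+\eta,\qquad\eta=-i\alpha\phi+ih\cdot\zeta.$$

We fix the overall phase by $\langle\theta\rangle=0$. Applying Eq. (8) to a translation ($\chi=\psi_j$, $\theta=A_j$) expresses $(\partial_j-iA_j)\phi$ through $\Delta\psi_j$, and we obtain

$$N_j:=(\partial_t-i\Delta)\psi_j=i(\theta+A^2)\psi_j-(\partial_jA_l+\partial_lA_j)\psi_l+(\partial_j-iA_j)\eta.\tag{10}$$

### B. Four-wave terms

We identify wave vectors with complex numbers and put $\partial=\partial_1-i\partial_2$ and $\bar\partial=\partial_1+i\partial_2$. Let $S$ be the multiplier $S(k)=k/\bar k$, with $S(0)=0$. For real vector fields $V$ and $g$ with $\langle g\rangle=0$,

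$$\langle V\cdot Rg\rangle=-\operatorname{Re}\langle(V_1-iV_2)S(g_1-ig_2)\rangle.$$

Define

$$u=\psi_1-i\psi_2,\quad w=\psi_1+i\psi_2,\quad a=A_1-iA_2,$$

$$m=u\bar w,\quad n=\tfrac12(|u|^2+|w|^2),\quad J=u\,\bar\partial\bar w-\bar w\,\bar\partial u.$$

Then $\beta=\frac12(|u|^2-|w|^2)=i\bar\partial a$. Equations (6) and (7) give $\phi=i\bar\partial u-aw=i\partial w-\bar au$, and therefore

$$\bar\phi u+\phi\bar w=-iJ-2an,\qquad\bar\phi u-\phi\bar w=-i\bar\partial m-2a\beta=-i\bar\partial(m+a^2).\tag{11}$$

In particular, $(g_\phi)_1-i(g_\phi)_2=-\bar\partial(m+a^2)$ has zero mean. The part $\chi=\phi$ of Eq. (9) is thus exactly

$$\delta_\phi X=-\operatorname{Im}\langle JS\bar\partial m\rangle+2\operatorname{Re}\mathcal S[\psi]+4\operatorname{Im}\langle anS(a\beta)\rangle,\tag{12}$$

$$\mathcal S[\psi]=\langle JS(a\beta)+anS\bar\partial m\rangle.$$

The first term is the four-wave interaction. The term $\mathcal S$ describes sweeping by the superflow.

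For a quartet $k_1+k_2=k_3+k_4$, let $q=k_3-k_1$ and $p=k_3-k_2$. The frequency mismatch is

$$\Omega=|k_1|^2+|k_2|^2-|k_3|^2-|k_4|^2=-(q\bar p+\bar qp).$$

It satisfies, also when $qp=0$,

$$qp\,[S(q)+S(p)]=-\Omega S(q)S(p),\qquad\bar q\bar p\,[S(q)+S(p)]=-\Omega.\tag{13}$$

We introduce the form

$$\mathcal Q(F_1,F_2,F_3,F_4)=\sum_{k_1+k_2=k_3+k_4}S(q)S(p)\,\overline{\hat F_1(k_1)}\,\overline{\hat F_2(k_2)}\,\hat F_3(k_3)\hat F_4(k_4)$$

and set $Q=\mathcal Q(w,w,u,u)$. Let $D_0$ denote the time derivative computed as if every argument obeyed $\partial_t=i\Delta$. It multiplies the symbol by $i\Omega$.

By Eq. (13) and the symmetry $1\leftrightarrow2$, the symbol of $D_0Q$ can be replaced by $-2iqpS(q)$. We have $2p=(k_1+k_3)-(k_2+k_4)$, and the exchange $(1,3)\leftrightarrow(2,4)$ reverses $q$. The symbol therefore reduces to $-2iq(k_1+k_3)S(q)$.

Now $J$ contributes $-i(k_1+k_3)$ on the pair $(1,3)$, and $S\bar\partial m$ contributes $-iqS(q)$ on the pair $(2,4)$. Hence $D_0Q=2i\langle JS\bar\partial m\rangle$, that is,

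$$\tfrac12\operatorname{Re}D_0Q=-\operatorname{Im}\langle JS\bar\partial m\rangle.\tag{14}$$

This is the entire first term of Eq. (12), resonant quartets included.

### C. Sweeping terms

Let $b=\Delta^{-1}\nabla\cdot\psi$. A prime will denote a quantity built from $\nabla b$ in place of $\psi$, so that $u'=\partial b$ and $w'=\bar\partial b$. For any function $G$, define

$$B=\tfrac i2\left[\mathcal Q(w',w',u',G)-\langle\bar u'^2u'G\rangle\right],$$

$$T_1=\tfrac12\langle J'S(\bar u'\partial G-\bar w'\bar\partial G)+(\bar u'\partial G+\bar w'\bar\partial G)S\bar\partial m'\rangle,$$

$$T_2=\tfrac12\langle\bar u'^2(\bar\partial u'\,\partial G-u'\,\bar\partial\partial G)\rangle.$$

We claim that

$$D_0B=T_1-T_2.\tag{15}$$

As forms in $(b,b,b,G)$, these three quantities have the symbols

$$B:\ \tfrac12\bar k_3\left[S(q)S(p)\bar k_1\bar k_2-k_1k_2\right],$$

$$T_1:\ iS(q)\bar k_1\bar k_3(k_3k_4\bar k_2-k_1k_2\bar k_4),\qquad T_2:\ \tfrac i2k_1k_2\bar k_3\bar k_4(k_3-k_4).$$

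We average the symbol of $T_1$ over $1\leftrightarrow2$ and use $\bar k_1S(q)+\bar k_2S(p)=\bar k_3[S(q)+S(p)]-(k_3-k_4)$. The result is the symbol of $T_2$ plus

$$\tfrac i2\bar k_3[S(q)+S(p)](k_3k_4\bar k_1\bar k_2-k_1k_2\bar k_3\bar k_4).$$

Since $qp=k_1k_2-k_3k_4$, the last factor equals $\bar q\bar p\,k_1k_2-qp\,\bar k_1\bar k_2$. By Eq. (13), the expression is $i\Omega$ times the symbol of $B$. This proves Eq. (15).

If $\nabla G$ were equal to $a\nabla b$, we would have $T_1=\mathcal S[\nabla b]$ and $T_2=-\frac12\langle|u'|^4\bar\partial a\rangle$. We achieve this approximately with a paraproduct. For a fixed dyadic wave number $\Lambda\ge2$, we set

$$G=\sum_{\mu\le\Lambda^3}a_\mu\,b_{>\mu},\qquad a_\mu=P_\mu a,$$

and define

$$\mathcal H=X-\tfrac12\operatorname{Re}Q-2\operatorname{Re}B.\tag{16}$$

## V. Analytical results

### A. Spectrum of the superflow

By Eq. (2) and Bernstein's inequality, $f\in B^s_{18}\subset C^{5/9}$. For $F,H\in B^s_{18}$, we have the standard product bounds

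$$F\nabla H\in B^{s-1}_{18},\qquad\partial_1F\partial_2H-\partial_2F\partial_1H\in B^{2s-2}_9.\tag{17}$$

To check them, split the factors into dyadic pieces and apply $P_\lambda$. Pieces with widely separated wave numbers contribute $O(\lambda^{1-s})$ and $O(\lambda^{2-2s})$, respectively. In the first product, pieces with comparable wave numbers $\mu\gtrsim\lambda$ contribute $\sum_\mu\mu^{4/9-s}\lesssim1$. In the second, we write them in the form $\partial_1(F\partial_2H)-\partial_2(F\partial_1H)$ and obtain $\lambda\sum_{\mu\gtrsim\lambda}\mu^{1-2s}\lesssim\lambda^{2-2s}$.

The system is covered by a bounded number of discs on each of which $f$ stays in a small spherical cap. On such a disc, $\zeta=e^{i\vartheta}\zeta_0(f)$ with $\zeta_0$ smooth, and

$$A=\nabla\vartheta+\operatorname{Im}(\bar\zeta_0\cdot\nabla\zeta_0).$$

Thus $\beta$ is locally a sum of Jacobians, and Eq. (17) with smooth cutoffs gives $\beta\in B_9^{2s-2}$. Because $A$ is divergence free with bounded mean,

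$$A\in B_9^{2s-1}\subset C^{1/9}.\tag{18}$$

This proves Eq. (3).

It follows that $\nabla\vartheta$ is locally in $B^{s-1}_{18}$, so $\zeta\in B^s_{18}$. Since $\psi=f\cdot\nabla\zeta$ and $\operatorname{curl}\psi$ is a Jacobian of $f$ and $\zeta$, Eq. (17) also gives

$$\psi\in B^{s-1}_{18},\qquad\|\psi-\nabla b\|_\infty\lesssim1.\tag{19}$$

The exponent in Eq. (3) cannot be improved. Take $c_j=\kappa\sum_\lambda\lambda^{-s}\cos\lambda x_j$, with $\kappa$ small and the dyadic sum truncated at an arbitrarily large wave number. Use the area-preserving chart

$$f=\left(c\sqrt{1-|c|^2/4},\ 1-|c|^2/2\right).$$

The spin increments are then of order $r^s$, and

$$\beta=\kappa^2\sum_{\lambda,\mu}(\lambda\mu)^{1-s}\sin\lambda x_1\sin\mu x_2.$$

The terms are orthogonal, so the superflow energy in the octave $k$ is of order $k^{2-4s}$. At $s=2/3$ this is the $-5/3$ law. A similar relation between Clebsch and velocity spectra appears heuristically in Ref. [15].

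### B. Estimates below a given wave number

In this subsection and the next, we consider times at which $X\le\Lambda^{4-2s}$. The sign $\lessapprox$ means $\lesssim$ up to a fixed power of $\log\Lambda$.

**Spin gradients.** Equations (6), (7) and (18) give $\|\nabla\psi\|_2\lesssim\|\phi\|_2+\|\psi\|_2$. Equation (19) gives $\|\psi\|_2\lesssim\lambda^{1-s}+\lambda^{-1}\|\nabla\psi\|_2$ for every $\lambda$. Choosing first a large constant for $\lambda$, and then $\lambda=\Lambda$, we find

$$\|\nabla\psi\|_2\lesssim\Lambda^{2-s},\qquad\|\psi\|_2\lesssim\Lambda^{1-s}.\tag{20}$$

For $\lambda\le\Lambda$ we have $\|P_\lambda\psi\|_6\lesssim\lambda^{1-s}$. For $\lambda\ge\Lambda$, interpolation gives

$$\|P_\lambda\psi\|_6\le\|P_\lambda\psi\|_{18}^{3/4}\|P_\lambda\psi\|_2^{1/4}\lesssim\Lambda^{1-s}(\lambda/\Lambda)^{(2-3s)/4}\le\Lambda^{1-s}.$$

This step is the origin of the order 18 in Eq. (2). Beyond $\lambda=\Lambda^3$ we use Bernstein's inequality, $\|P_\lambda\psi\|_6\lesssim\Lambda^{2-s}\lambda^{-1/3}$. In the norm $\|F\|_*=\|F\|_6+\sum_\lambda\|F_{>\lambda}\|_6$, we conclude that

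$$\|\psi\|_*+\|\nabla b\|_*\lessapprox\Lambda^{1-s},\qquad\|\nabla A\|_3\lesssim\|\beta\|_3\lessapprox\Lambda^{2-2s}.\tag{21}$$

**The function $G$.** We have

$$\nabla G-a\nabla b=\sum_{\mu\le\Lambda^3}(\nabla a_\mu\,b_{>\mu}-a_\mu\nabla b_{\le\mu})-a_{>\Lambda^3}\nabla b.$$

By Hölder's inequality in $L^9\times L^{18}$, each summand is $O(\mu^{2-3s})=O(1)$ in $L^6$. Also, $\|a_{>\Lambda^3}\|_\infty\lesssim\Lambda^{-1/3}$ by Eq. (18). Hence

$$\|\nabla G-a\nabla b\|_6\lessapprox1,\qquad\|G\|_*\lesssim\|G\|_6+\|\nabla G\|_6\lessapprox\Lambda^{1-s}.\tag{22}$$

**Departure from free evolution.** Hölder's inequality gives $\|g_\eta\|_{3/2}\lessapprox\Lambda^{1-s}+\alpha\Lambda^{3-2s}$. Recall that $\theta=-\Delta^{-1}\nabla\cdot(g_\phi+g_\eta)$ and that $\partial_tA$ is the divergence-free part of $g_\phi+g_\eta$. Using Eq. (11) for $g_\phi$, and the Sobolev and Bernstein inequalities for $g_\eta$, we get

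$$\|\theta\|_3+\mu^{-1}\|\partial_ta_\mu\|_3\lessapprox\Lambda^{2-2s}+\alpha\Lambda^{3-2s}.$$

Together with $\|\nabla\eta\|_2\lesssim\alpha Y+\Lambda^{1-s}$, this bounds the right-hand side of Eq. (10). Moreover,

$$(\partial_t-i\Delta)G=\sum_{\mu\le\Lambda^3}\left[(\partial_ta_\mu-i\Delta a_\mu)b_{>\mu}-2i\nabla a_\mu\cdot\nabla b_{>\mu}+a_\mu(\Delta^{-1}\nabla\cdot N)_{>\mu}\right],$$

where $\|b_{>\mu}\|_6\lesssim\mu^{-1}\|\psi\|_6$. Therefore, for $F=\psi$, $\nabla b$ and $G$,

$$\|(\partial_t-i\Delta)F\|_2\lessapprox W:=\Lambda^{3-3s}+\alpha\Lambda^{4-3s}+\alpha Y.\tag{23}$$

**The form $\mathcal Q$.** For each index $l$,

$$|\mathcal Q(F_1,F_2,F_3,F_4)|\lesssim\|F_l\|_2\prod_{j\ne l}\|F_j\|_*.\tag{24}$$

To prove this, split $S(p)$ into dyadic pieces $|p|\sim\lambda$. Their kernels $K_\lambda(z)$ are bounded in $L^1$ uniformly in $\lambda$. With $F^z=F(\cdot+z)$, the corresponding piece of $\mathcal Q$ is

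$$\int K_\lambda(z)\,\langle\bar F_2^zF_4\,S(\bar F_1F_3^z)\rangle\,dz.$$

As $S$ is bounded on $L^{3/2}$ and $L^3$, this is at most $C\|F_l\|_2\prod_{j\neq l}\|F_j\|_6$.

One of the pairs $\{2,3\}$ and $\{1,4\}$ does not contain $l$. Since $p=k_3-k_2=k_1-k_4$, a member of that pair has wave number $\gtrsim\lambda$, and it can be replaced by its high-wave-number part. Summing over $\lambda$ proves Eq. (24). In particular,

$$|\mathcal H-X|\lessapprox\Lambda^{4-4s}.\tag{25}$$

### C. Balance inequality

We now differentiate Eq. (16), noting that $\Lambda^{6-6s}\le\Lambda^{4-3s}$.

**Ideal terms.** The first term of Eq. (12) cancels by Eq. (14), and the last is $\lessapprox\Lambda^{4-4s}$.

To compare $\mathcal S[\psi]$ with $D_0B$, we place the differentiated factor of each product in $L^2$ and the other three in $L^6$. By Eqs. (6) and (20), $\|\nabla(\psi-\nabla b)\|_2\lesssim\Lambda^{1-s}$. Equations (19)–(22) then give

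$$|\mathcal S[\psi]-\mathcal S[\nabla b]|+|\mathcal S[\nabla b]-T_1|\lessapprox\Lambda^{4-3s}.$$

In $T_2$ we write $\partial G=au'+e$ with $\|e\|_6\lessapprox1$, and integrate $\bar\partial e$ by parts. This gives

$$|T_2|\lessapprox\|u'\|_6^4\|\nabla A\|_3+\Lambda^{4-3s}\lessapprox\Lambda^{4-3s}.$$

By Eq. (15), the sweeping term therefore cancels up to an error $\lessapprox\Lambda^{4-3s}$.

**Remaining parts of $\dot Q$ and $\dot B$.** In these, one argument is replaced by $(\partial_t-i\Delta)F$. By Eqs. (21)–(24), they are $\lessapprox W\Lambda^{3-3s}$. Young's inequality bounds this by $\alpha Y^2/2$ plus a term $\lessapprox\Lambda^{4-3s}+\alpha\Lambda^{7-5s}$.

**Damping.** For $\chi=-i\alpha\phi$, Eq. (9) gives

$$-2\alpha Y^2+O(\alpha X)+O(\alpha\|\phi\|_3^2\|\psi\|_6^2).$$

The Gagliardo-Nirenberg inequality reads $\|\phi\|_3^2\lesssim X^{2/3}(X+Y^2)^{1/3}$. With Young's inequality, the total is at most $-3\alpha Y^2/2$ plus a term $\lessapprox\alpha\Lambda^{7-5s}$.

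**Driving.** For $\chi=ih\cdot\zeta$, we use

$$\Delta\zeta=-i\phi f-(A^2+n)\zeta-(\psi\cdot\psi)\bar\zeta.$$

The term $-i\phi f$ produces a purely imaginary multiple of $|\phi|^2$ in Eq. (9) and drops out. All other terms are $\lesssim\|\phi\|_2(1+\|\psi\|_6^2)\lessapprox\Lambda^{4-3s}$.

Adding the four contributions, we obtain

$$\frac{d\mathcal H}{dt}+\alpha Y^2\lessapprox\Lambda^{4-3s}+\alpha\Lambda^{7-5s}.\tag{26}$$

### D. Bounds on dissipation and energy growth

Take $\Lambda$ larger than a constant depending on $s$ and $C_0$, so that in particular $X(0)<\Lambda^{4-2s}/4$. Suppose that $X$ first reaches $\Lambda^{4-2s}$ at a time $t_2\le t$. Let $t_1<t_2$ be the last earlier time at which $X=\Lambda^{4-2s}/4$. By Eq. (25), $\mathcal H$ increases by at least $\Lambda^{4-2s}/2$ on $[t_1,t_2]$.

On this interval, Eqs. (7), (19) and (20) give

$$\tfrac12\Lambda^{2-s}\le\|\phi\|_2\lesssim\lambda^{2-s}+\Lambda^{1-s}+Y/\lambda.$$

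Choosing $\lambda$ to be a small multiple of $\Lambda$ shows that $Y^2\gtrsim\Lambda^{6-2s}$. Since $7-5s<6-2s$, Eq. (26) becomes

$$\frac{d\mathcal H}{dt}\le C(\log\Lambda)^C\Lambda^{4-3s}-c\,\alpha\Lambda^{6-2s},\qquad c>0.$$

The required increase of $\mathcal H$ is possible only if both $\Lambda^s\lessapprox t$ and $\alpha\Lambda^{2+s}\lessapprox1$. These conditions imply $\Lambda\lessapprox k_*$, which fails when $\Lambda$ is a sufficiently large multiple of $k_*^{1+\delta}$.

For that choice of $\Lambda$, we conclude that $X(t)<\Lambda^{4-2s}$. Equations (20) and (21) then give $E\lesssim\Lambda^{2-2s}$ and $\|\nabla^2f\|_2\lesssim\Lambda^{2-s}$. As $\delta$ is arbitrary, Eq. (4) follows. Equation (5) follows from it and $\epsilon=2\alpha X$, which completes the proof.

## VI. Discussions

### A. Origin of the exponents

Each correction lowers the threshold. A direct estimate of Eq. (12) is of order $\Lambda^{6-4s}$ and excludes a cascade for no $s<1$. With $Q$ alone, the sweeping term $\Lambda^{5-4s}$ would give the threshold $3/4$. Both corrections are needed to reach $2/3$.

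The remaining interaction is of sixth order in the spin increments. In scaling terms, the flux is at most $(\delta f)^6/r^4$. With $\delta v\sim(\delta f)^2/r$ from Sec. V A, this is Kolmogorov's $(\delta v)^3/r$. The two power laws of SST thus correspond to a single threshold.

The cancellation (14) relies on two dimensions and on the advection $v\cdot\nabla f$ with its spin-1 coefficient. That term is dropped in Refs. [4,5], although it is of the same order as the spin nonlinearity. A comparable cancellation of four-wave resonances is known for one-dimensional gravity waves [16].

### B. Range of validity

Like Onsager's condition, the theorem is one-sided. It does not show that a cascade exists, and it does not exclude spin spectra shallower than $k^{-7/3}$. Its translation into a spectral slope assumes the absence of intermittency. Without that assumption, it constrains the structure function in Eq. (2). The $-5/3$ bound is attained by the textures of Sec. V A but not by every texture, since spins confined to a great circle generate no vorticity.

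Equation (1) describes wavelengths longer than the density and spin coherence lengths. The scaling range simulated in Ref. [4] extends beyond this regime, and the experiment of Ref. [6] is antiferromagnetic. The theorem does not apply directly to those data.

## VII. Conclusion

We have proved that a sustained energy flux in two-dimensional incompressible SST is impossible when the spin field has uniform regularity above $2/3$. The result is uniform in time and damping, and it holds for spin textures of arbitrary amplitude. The Mermin-Ho relation converts the threshold into the superflow exponent $1/3$. The $-7/3$ and $-5/3$ laws, first proposed on dimensional grounds, therefore arise together as the limiting spectra of a rigorous bound. Whether a driven solution attains this bound remains open.
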